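\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ham}{\mathsf{H}}
\newcommand{\WF}{\mathrm{WF}_h}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The optimal gap for diffractive trapping]{The optimal resonance-free region for diffractive trapping by conormal potentials}
\author{Claude}
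\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=h^2\Delta_g+V$ be a compactly supported perturbation of the Laplacian on $\RR^n$, with $V$ conormal of order $-1-\alpha$ to a compact hypersurface $Y$ and $\alpha>1$. We show that near a non-trapping energy $E$ there are no resonances with $\Im z\geq-\nu_0h\log(1/h)$ when $\nu_0<\alpha/L(E)$. Here $L(E)$ is the largest mean time between reflections that a broken trajectory can sustain. In every dimension this constant is optimal for a residual set of potentials, provided that $\alpha>2$ or that the classical flow is unique. It can exceed the constant $\alpha/\diam_E(Y)$ of Gannot and Wunsch by an arbitrarily large factor, on open sets of potentials. Their conjecture of generic optimality is therefore false for $n\geq2$, and becomes true when the diameter is replaced by $L(E)$.
\end{abstract}

\maketitle

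\section{Introduction}

\subsection{Main results}
Fix a ball $B=B(0,R_0)$ in $X=\RR^n$, a closed hypersurface $Y\subset B$, and a smooth metric $g$ that is Euclidean off a compact subset of $B$. We study the resonances of
\[
P=h^2\Delta_g+V,\qquad \Delta_g\geq 0,
\]
where $V\in I^{[-1-\alpha]}(Y)$ is real and supported in $\overline B$, and $\alpha>1$. To spell this out, let $(s,y)$ be normal coordinates on a collar of $Y=\{s=0\}$, with dual variables $(\sigma,\eta)$. Let $\chi_Y(s)$ be a cutoff to the collar, equal to one near $Y$. We require that $(1-\chi_Y)V$ be smooth and that
\[
v(y,\zeta)=\int e^{-is\zeta}\chi_Y(s)V(s,y)\,ds\ \in\ S^{-1-\alpha}(Y;\RR_\zeta).
\]
Such potentials form a Fr\'echet space $\VV\subset C^1(X)$. We write $\DD$ for the Fr\'echet space of real smooth functions supported in $\overline B$.

Let $p=|\xi|_g^2+V$. A \emph{bicharacteristic} is an integral curve of the continuous vector field $\ham_p$; these curves need not be unique. An energy $E>0$ is \emph{non-trapping} if every bicharacteristic in $\{p=E\}$ tends to infinity in both directions. A covector over $Y$ is \emph{transversal} if $\sigma\neq0$ and \emph{glancing} if $\sigma=0$. A \emph{broken trajectory} is a right-continuous curve that follows bicharacteristics except at finitely many \emph{reflections}, where it jumps from a transversal point $(0,y,\sigma,\eta)$ to $(0,y,-\sigma,\eta)$. It is free to cross $Y$ without reflecting.

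Let $T_N(E)$ be the supremum of the durations of broken trajectories in $\{p=E\}$ that lie over $\overline B$ and have at most $N$ reflections. For non-trapping $E$ we define the \emph{maximal mean free time}
\[
L(E)=\lim_{N\to\infty}\frac{T_N(E)}{N}.
\]
The limit exists and is upper semicontinuous in $E$ (Lemma~\ref{lem:L}). It satisfies
\[
L(E)\leq\diam_E(Y),
\]
where $\diam_E(Y)$ is the supremum of the durations of bicharacteristic arcs in $\{p=E\}$ joining two transversal points. We use the convention $\alpha/0=\infty$.

\begin{theorem}\label{theo:gap}
Let $V\in\VV$, and let $I\subset(0,\infty)$ be a compact interval of non-trapping energies. If
\[
0<\nu_0<\frac{\alpha}{\max_I L},
\]
then for small $h$ the operator $P$ has no resonances in $I-i[0,\nu_0h\log(1/h)]$. For each $\chi\in C_c^\infty(X)$ there is $M$ such that $\|\chi(P-z)^{-1}\chi\|_{L^2\to L^2}\leq h^{-M}$ in this region for small $h$.
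\end{theorem}

Gannot and Wunsch \cite[Theorem 1]{GW21} proved this with $\diam_E(Y)$ in place of $L(E)$, assuming that bicharacteristics are unique. They conjectured that their constant is optimal, at least generically. Our next result shows that the optimal constant is $\alpha/L(E)$.

Since $\VV$ contains smoother potentials, we need a nondegeneracy condition. The functions $v_h(y,\zeta)=h^{-1-\alpha}v(y,\zeta/h)$ are bounded in $C^\infty(Y\times(\RR\setminus0))$. We say that $V$ has \emph{exact order} if, along some sequence $h\to0$, they converge to a function $v_0$ whose zero set is nowhere dense. For example, if $\alpha$ is an integer and $V$ is smooth up to $Y$ from each side, this means that $\partial_s^\alpha V$ jumps on a dense subset of $Y$.

We say that the flow is \emph{unique near $E$} if bicharacteristics are unique at all energies close to $E$. This is automatic for $\alpha>2$. For $1<\alpha\leq2$ it holds if all tangencies to $Y$ at energy $E$ are simple; see Section~\ref{sec:broken}.

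\begin{theorem}\label{theo:existence}
Let $n\geq1$. Let $\mathcal A$ be either $\VV$ or the affine space $V_0+\DD$, where $V_0\in\VV$ has exact order. There is a residual set $\mathcal R\subset\mathcal A$ with the following property. Let $V\in\mathcal R$, and let $E>0$ be any non-trapping energy such that $L(E)>0$ and the flow is unique near $E$. Then there are $h_j\to0$ and resonances $z_j$ of $P(h_j)$ with
\[
z_j\to E,\qquad \frac{-\Im z_j}{h_j\log(1/h_j)}\to\frac{\alpha}{L(E)}.
\]
\end{theorem}

In one dimension a longest arc can be retraced indefinitely, so $L(E)=\diam_E(Y)$ and Theorem~\ref{theo:existence} confirms the conjecture of \cite{GW21}. In higher dimensions the reflection of a longest arc need not be a longest arc.

\begin{theorem}\label{theo:strict}
Let $n\geq2$, $E>0$, $R_0>1$, and let $Y$ be the unit sphere.
\begin{enumerate}
\item If $g$ is Euclidean, there is a nonempty $C^1$-open subset of $\VV$ on which $E$ is non-trapping and $L(E)<\diam_E(Y)$.
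\item For every $A>0$ there are a metric $g$ and a nonempty $C^1$-open subset of $\VV$ on which $E$ is non-trapping and $A\,L(E)<\diam_E(Y)$.
\end{enumerate}
\end{theorem}

For these potentials and all sufficiently small intervals around $E$, Theorem~\ref{theo:gap} gives a strictly larger resonance-free region than \cite{GW21}. Thus the conjecture fails for $n\geq2$, even in its generic form.

Theorem~\ref{theo:existence} shows that the conclusion of Theorem~\ref{theo:gap} is generically false for every larger $\nu_0$. It does not produce resonances for all small $h$, nor for every potential of exact order. We also leave open the optimal constant when the flow is not unique.

\subsection{Context and previous work}
For smooth non-trapping potentials every logarithmic region is free of resonances, by a theorem of Martinez \cite{Ma}. A conormal singularity reflects a wave of relative size $h^\alpha$. The corresponding propagation theorems, proved in \cite{GW23}, underlie both \cite{GW21} and the present paper. Galkowski--Wunsch \cite{GaW} treat the propagation of defect measures at lower regularity. Reflection coefficients are computed by Demanet--Lafitte \cite{DL} for fractional reflectors, and by Wunsch--Yang--Zou \cite{WYZ} for piecewise smooth potentials, in their trace formula for eigenvalues.

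That resonance widths should be governed by averages of reflectivity and chord length along billiard trajectories is the content of Galkowski's quantum Sabine law \cite{Ga} for transmission problems and thin barriers. Theorem~\ref{theo:gap} is a law of this kind. Its proof refines that of \cite{GW21} by following a singularity through many reflections instead of one.

On the line, resonances at logarithmic depth are well understood: see \cite[Theorem 2]{GW21} and, in the high energy regime, Christiansen--Cunningham \cite{CC} and Cunningham \cite{Cu}. For conic singularities, Hillairet--Wunsch \cite{HW} obtain such resonances from a trace formula and a closed orbit. We know of no earlier proof of optimality for general conormal potentials in dimension $n\geq2$.

The proof of Theorem~\ref{theo:existence} needs no closed orbits. We show that a logarithmic region which stays free of resonances under all small real perturbations of $V$ carries a polynomial resolvent bound. Such a bound forces waves to decay faster than is possible along a long trajectory with few reflections. Subharmonicity was used to produce resonances for generic potentials by Christiansen \cite{Ch}, and Sj\"ostrand \cite{Sj} obtained resonances from small random perturbations. The link between polynomial resolvent bounds and propagation of singularities is developed in the smooth setting by Bony--Fujii\'e--Ramond--Zerzeri \cite{BFRZ}.

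\section{Resonances}

\subsection{Broken trajectories}\label{sec:broken}
Outside $B$ trajectories are straight lines, so a trajectory that leaves $\overline B$ never returns.

\begin{lemm}\label{lem:L}
The set of pairs $(E,V)$ with $E$ non-trapping is open, for the $C^1$ topology on $\VV$. On this set the supremum defining $T_N(E)$ is attained,
\begin{equation}\label{eq:fekete}
L(E)=\inf_{N\geq0}\frac{T_N(E)}{N+1}\leq\diam_E(Y),
\end{equation}
and $L$ is upper semicontinuous.
\end{lemm}

\begin{proof}
Take $(E_j,V_j)\to(E,V)$ and corresponding broken trajectories over $\overline B$, with bounded durations and at most $N$ reflections. Along a subsequence the reflection times converge, and the arcs between them converge by the Arzel\`a--Ascoli theorem. Reflections that merge in the limit have the effect of one reflection or none, and a reflection at a glancing limit point is trivial. The limit is therefore a broken trajectory with at most $N$ reflections. Hence $T_N$ is upper semicontinuous, and is attained when finite. The same compactness shows that $E$ is non-trapping exactly when $T_0(E)<\infty$.

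Cutting a trajectory at a reflection gives $T_{N+N'+1}\leq T_N+T_{N'}$. Fekete's lemma then gives the existence of $L$ and the equality in \eqref{eq:fekete}, and hence the semicontinuity of $L$. The inequality follows from $T_N\leq2T_0+N\diam_E(Y)$.
\end{proof}

Near a transversal point, $(s,y,\eta,p)$ are $C^1$ coordinates. In them $\ham_p$ is a $C^1$ vector field, because it involves only tangential derivatives of $V$. So broken trajectories that avoid glancing points are determined by their initial points and their choices of reflections. They depend in a $C^1$ way on the initial point and on smooth perturbations of $V$.

Uniqueness also holds at a glancing point where $\ham_p^2s\neq0$. Indeed, every bicharacteristic through it has $s(t)\sim ct^2$, and $|\partial_s^2V|\leq C|s|^{\beta-2}$ for some $\beta\in(1,2)$. If $d(t)$ is the maximal distance between two such curves up to time $t$, their $s$ components differ by at most $Ctd(t)$. Thus $d(t)\leq C\int_0^t(1+u^{2\beta-3})d(u)\,du$, and $d=0$ by Gronwall's inequality.

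\subsection{Complex scaling}
Let $B_1=B(0,R_0+1)$, and fix $R_1>R_0+1$ and $\theta\in(0,\pi/4)$. Let $F$ be smooth and convex, with $F=0$ on $B(0,R_1)$ and $\nabla F=(\tan\theta)x$ for $|x|\geq2R_1$. Denote by $P_\theta$ the operator obtained by scaling along $x+i\nabla F(x)$; see \cite[Sections 4.5, 6.2.1]{DZ}.

For $z$ near $(0,\infty)$, the operator $P_\theta-z:H^2\to L^2$ is Fredholm of index zero, and the resonances are the eigenvalues of $P_\theta$. After cutting off to $B(0,R_1)$, the inverse $R_\theta(z)=(P_\theta-z)^{-1}$ agrees with the continuation $R(z)$ of $(P-z)^{-1}$ from $\Im z>0$.

Outside $B$ the principal symbol is $p_\theta=\langle(1+i\nabla^2F)^{-2}\xi,\xi\rangle$. Hence $\Im p_\theta\leq0$, with equality exactly when $(\nabla^2F)\xi=0$, and
\begin{equation}\label{eq:agree}
\Im p_\theta=0\quad\Longrightarrow\quad p_\theta=p\ \text{ and }\ \ham_{\Re p_\theta}=\ham_p .
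\end{equation}
For an interval $I$ we write
\[
\Omega(I,\nu)=\{z:\Re z\in I,\ |\Im z|<\nu h\log(1/h)\}.
\]

\subsection{An auxiliary time variable}
In what follows $h$ may be restricted to a sequence. For an $h$-tempered family $w$, a point $\mu$ lies outside $\WF^r(w)$ if $Aw=\OO(h^r)_{L^2}$ for some $A$ of order zero elliptic at $\mu$. The \emph{order} of $w$ at $\mu$ is
\[
\ord_w(\mu)=\sup\{r:\mu\notin\WF^r(w)\}.
\]

Given $E>0$, consider on $\RR_t\times X$ the operators
\[
Q=h^2D_t^2+P-E-\tfrac14,\qquad Q_\theta=h^2D_t^2+P_\theta-E-\tfrac14.
\]
For $\rho\in\{p=E\}$, let $[t,\rho]$ be the characteristic point of $Q$ with coordinates $t,\rho$ and with momentum $\tau=1/2$ dual to $t$. The bicharacteristics of $Q$ through these points are the curves $[t,\gamma(t)]$, where $\gamma$ is a bicharacteristic of $p$. Since $Q$ is a stationary Schr\"odinger operator with potential conormal to $\RR\times Y$, the following local result applies to it as it stands.

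\begin{theorem}[{\cite[Theorems 2 and 3]{GW23}}]\label{theo:GW}
Let $w$ be $h$-tempered in $H^1_{h,\loc}$ with $Qw=\OO(h^\infty)_{L^2_\loc}$. Let $\mu\in\WF^r(w)$ be a characteristic point over $\RR\times Y$.
\begin{enumerate}
\item If $\mu$ is transversal, then for a short time either the backward bicharacteristic from $\mu$ lies in $\WF^r(w)$, or the one from the reflected point lies in $\WF^{r-\alpha}(w)$.
\item If $\mu$ is glancing, then some backward bicharacteristic from $\mu$ lies in $\WF^r(w)$ for a short time.
\end{enumerate}
\end{theorem}

\begin{lemm}\label{lem:trace}
Let $w$ be $h$-tempered in $H^1_{h,\loc}((a,b)\times X)$, and suppose that $Qw$ or $Q_\theta w$ is $\OO(h^\infty)_{L^2_\loc}$. Let $a<t_0<t_1<b$ and $[t_1,\rho]\in\WF^r(w)$. Then there is a broken trajectory $\gamma:[t_0,t_1]\to\{p=E\}$ ending at $\rho$, with some number $N$ of reflections, such that
\[
[t_0,\gamma(t_0)]\in\WF^{r-\alpha N}(w).
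\]
\end{lemm}

\begin{proof}
Away from $\RR\times Y$, the set $\WF^r(w)$ is contained in the characteristic set. It is invariant under the backward flow of the real part of the symbol, since the imaginary part is nonpositive \cite[Appendix E]{DZ}. By \eqref{eq:agree}, on $\WF^r(w)$ this flow is that of $Q$.

Consider broken trajectories ending at $\rho$ at time $t_1$, on subintervals of $[t_0,t_1]$, such that $[t,\gamma(t)]\in\WF^{r-\alpha N(t)}(w)$ for all $t$. Here $N(t)$ counts the reflections in $(t,t_1]$. These curves stay in a fixed compact set, so $N(t)$ is bounded because $w$ is tempered. By Zorn's lemma there is a maximal one. It contains its initial point, since wavefront sets are closed. If its initial time were larger than $t_0$, the first paragraph or Theorem~\ref{theo:GW} would extend it.
\end{proof}

\subsection{Resonance widths}

\begin{proof}[Proof of Theorem~\ref{theo:gap}]
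As $R_1$ can be taken large and $\nu_0$ can be increased slightly, it suffices to find $M$ such that, for small $h$,
\begin{equation}\label{eq:scaledbound}
\|R_\theta(z)\|\leq h^{-M},\qquad z\in\Omega(I,\nu_0).
\end{equation}
Suppose there is no such $M$. Along a sequence $h\to0$ we then find $z\in\Omega(I,\nu_0)$ and $u$ with
\[
\|u\|_{L^2}=1,\quad (P_\theta-z)u=\OO(h^\infty)_{L^2},\quad z\to E\in I,\quad \frac{-\Im z}{h\log(1/h)}\to\nu\leq\nu_0.
\]
By ellipticity, $u$ is bounded in $H^2_h$ and tends to zero in $L^2(\{|x|>3R_1\})$. After passing to a subsequence, $u$ therefore has a defect measure of mass one. Since $V$ is a uniform limit of smooth functions, this measure is supported in $\{p_\theta=E\}$. Let $\rho$ be a point of its support.

Put $w=e^{i\lambda t/h}u$, where $\lambda=(E+\frac14-z)^{1/2}\to\frac12$. Then $Q_\theta w=\OO(h^\infty)_{L^2_\loc}$ and $|e^{i\lambda t/h}|=h^{(\nu+o(1))t}$. It follows that $[0,\rho]\in\WF^1(w)$, and that $w$ has order at least $\nu t$ at every point with time coordinate $t$.

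For any $T>0$, Lemma~\ref{lem:trace} gives a broken trajectory on $[-T,0]$ whose number $N$ of reflections satisfies $1-\alpha N\geq-\nu T$. Both of its ends lie in $\{|x|\leq2R_1\}$, since $P_\theta-E$ is elliptic elsewhere. So it spends a bounded time outside $\overline B$, and for every $\varepsilon>0$
\[
T\leq C+T_N(E)\leq C_\varepsilon+(L(E)+\varepsilon)N\leq C_\varepsilon+(L(E)+\varepsilon)\frac{1+\nu_0T}{\alpha}.
\]
Letting $T\to\infty$ and then $\varepsilon\to0$ gives $\nu_0L(E)\geq\alpha$, a contradiction.
\end{proof}

The proof also applies when $Y$ is empty, in which case $L=0$. In particular, \eqref{eq:scaledbound} holds for the scaled Euclidean Laplacian with any $\nu_0$.

\subsection{Comparison with the diameter}

\begin{proof}[Proof of Theorem~\ref{theo:strict}]
It is enough to find a smooth potential satisfying each inequality. Indeed, $L$ is upper semicontinuous, and an arc of a smooth flow with transversal ends persists under $C^1$-small changes of $V$.

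(1) Let $V=\chi(x)\,a\cdot x$, where $\chi\in C_c^\infty(B)$ equals one near the closed unit ball and $a\neq0$ is a small vector. At energy $E$ we have $\ham_p^2|x|^2\geq4E$. Hence $E$ is non-trapping, and arcs with ends on $Y$ lie in the closed unit ball and have duration bounded independently of $a$.

Consider such an arc, of duration $\ell>0$. Let $\xi_0$ be its momentum at the middle time, and let $m$ be the midpoint of its two ends. Since $\dot x=2\xi$ and $\dot\xi=-a$, the ends are $m\pm\ell\xi_0$, and
\[
m\cdot\xi_0=0,\qquad |m|^2+\ell^2|\xi_0|^2=1,\qquad E=|\xi_0|^2+a\cdot m+\tfrac14\ell^2|a|^2.
\]
Eliminating $\xi_0$ gives
\[
\ell^2E-\tfrac12\ell^4|a|^2=1-\bigl|m-\tfrac12\ell^2a\bigr|^2.
\]
The left side increases with $\ell$ in the relevant range. So $D=\diam_E(Y)$ is the smaller positive root of $D^2E-\frac12D^4|a|^2=1$. The arcs of duration $D$ are exactly those with $m=\frac12D^2a$; they exist because $n\geq2$, and they have $0\neq\xi_0\perp a$.

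If $L(E)=D$, then by compactness two arcs of duration $D$ are joined by a reflection. They share an end and have the same $m$, so the second retraces the first. The incidence is therefore normal: the final momentum $\xi_0-\frac12Da$ is parallel to the final position $D(\xi_0+\frac12Da)$. This is impossible.

(2) For a smooth $f\geq1$ equal to one outside the unit ball, take $g=f\,dx^2$ and $V=E(1-1/f)$. Then $p-E=f^{-1}(|\xi|^2-E)$. The broken trajectories at energy $E$ are thus Euclidean billiard paths, and a chord $c'$ of $Y$ is traversed in time $(2\sqrt E)^{-1}\int_{c'}f$.

Choose a chord $c$ subtending an irrational multiple of $\pi$, so that its billiard orbit never returns to it. Given $K\in\NN$, there is a neighborhood $\mathcal U$ of $c$ among unoriented chords such that any $K$ consecutive chords of a billiard path include at most one from $\mathcal U$. Let $f=1+K\phi$, where $0\leq\phi\leq1$ and $\phi=1$ on the middle half of $c$. Take the support of $\phi$ so thin that $\int_{c'}\phi\leq1/K$ for all $c'\notin\mathcal U$. Then
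\[
2\sqrt E\,\diam_E(Y)\geq K|c|/2,\qquad 2\sqrt E\,L(E)\leq3+(2+2K)/K\leq7,
\]
and it remains to take $K$ large.
\end{proof}

\section{Existence of resonances}

\subsection{Perturbations and resolvent bounds}
Absence of resonances does not by itself give a polynomial resolvent bound. We show that it does if it is stable under real perturbations. No dynamical hypothesis is needed here.

\begin{prop}\label{prop:stable}
Let $k\in\NN$ and $0<\nu_0<\nu$. Let $I$ be a compact subinterval of an open interval $J\Subset(0,\infty)$. There is $M$, independent of $V$, with the following property. Let $V\in\VV$ have compact support in $B$, and let $h$ be small, depending on $V$. If no operator $P+W$ with $W\in\DD$ and $\|W\|_{C^k}\leq h$ has a resonance in $\Omega(J,\nu)$, then
\[
\|R_\theta(z)\|\leq h^{-M},\qquad z\in\Omega(I,\nu_0).
\]
\end{prop}

\begin{proof}
All exponents $M_j>0$ below are independent of $V$. Constants depending on $V$ are absorbed by taking $h$ small.

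\emph{Step 1.} We claim that the spectral radius satisfies
\begin{equation}\label{eq:radius}
\operatorname{rad}\bigl(WR_\theta(z)\bigr)\leq Ch^{-1}\|W\|_{C^k},\qquad W\in\DD,\quad z\in\Omega(I,\nu_0).
\end{equation}
Let $\|W\|_{C^k}=1$. The operator $K(z)=hWR_\theta(z)$ is compact and holomorphic on $\Omega(J,\nu)$. If it had a real eigenvalue $\lambda$ with $|\lambda|\geq1$, then $z$ would be a resonance of $P-hW/\lambda$. Hence its spectrum lies in $\CC\setminus((-\infty,-1]\cup[1,\infty))$. This domain is mapped conformally onto the unit disc by
\[
\psi(\lambda)=\frac{\lambda}{1+\sqrt{1-\lambda^2}},\qquad |\psi(\lambda)|\leq|\lambda|.
\]
By Vesentini's theorem \cite{Ve}, the spectral radius of a holomorphic operator-valued function is subharmonic. So $m(z)=\operatorname{rad}\psi(K(z))$ is subharmonic, and $m<1$.

The nonzero spectrum of $K(z)$ is that of $hWR(z)1_B$. Since $P$ is self-adjoint, $m(z)\leq1/2$ for $\Im z\geq2h$. Now fix $\nu_1\in(\nu_0,\nu)$ and $z\in\Omega(I,\nu_0)$, and consider the circle with center $\Re z$ and radius $\nu_1h\log(1/h)$. On its top quarter $m\leq1/2$. The Poisson inequality gives $m(z)\leq1-c$, with $c>0$ depending only on $\nu_0/\nu_1$. As $\psi^{-1}$ is bounded on the disc of radius $1-c$, we obtain \eqref{eq:radius}.

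\emph{Step 2.} Let $B'\subset B$ be a closed ball whose interior contains the supports of $V$ and of $g_{ij}-\delta_{ij}$. Choose a cutoff $\chi$, supported in the interior of $B'$ and equal to one near these supports. Let $P_0$ be the Euclidean operator and $R^0_\theta$ its scaled resolvent. Then
\begin{align*}
R_\theta&=(1-\chi)R^0_\theta+R_\theta\bigl(\chi+[P_0,\chi]R^0_\theta\bigr),\\
R_\theta&=R^0_\theta(1-\chi)+\bigl(\chi-R^0_\theta[P_0,\chi]\bigr)R_\theta .
\end{align*}
By \eqref{eq:scaledbound} and ellipticity, $R^0_\theta$ is polynomially bounded from $L^2$ to $H^1_h$ and from $H_h^{-1}$ to $L^2$. Substituting one identity into the other gives
\begin{equation}\label{eq:compare}
\|R_\theta(z)\|\leq h^{-M_0}\bigl(1+\|1_{B'}R_\theta(z)1_{B'}\|\bigr),\qquad z\in\Omega(I,\nu_0).
\end{equation}
In particular $R_\theta(z_0)$ is polynomially bounded for $z_0=\Re z+ih$.

For any integer $l\geq1$, the resolvent identity gives
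\[
R_\theta(z)=\sum_{j=1}^{2l}(z-z_0)^{j-1}R_\theta(z_0)^j+(z-z_0)^{2l}R_\theta(z_0)^lR_\theta(z)R_\theta(z_0)^l .
\]
Take $l$ large, depending on $n$. Interior $W^{2,q}$ estimates and Sobolev embedding show that $R_\theta(z_0)^l$ and its transpose map $L^2$ to $C^1(\overline B)$ with polynomially bounded norm. Here kernels and transposes are taken with respect to $d\mathrm{vol}_g$. Therefore
\[
1_BR_\theta(z)1_B=G+S,\qquad \|G\|\leq h^{-M_1},
\]
where $S$ has a kernel with Lipschitz constant at most $h^{-M_1}\|R_\theta(z)\|$ on $\overline B\times\overline B$. Since $P$ is real, $1_BR(z)1_B$ equals its transpose. Symmetrizing $G$ and $S$, we may assume $S(x,x')=S(x',x)$.

Let $A=|S(x_1,x_2)|$ be the maximum of $|S|$ on $B'\times B'$. By \eqref{eq:compare}, both $\|R_\theta(z)\|$ and the Lipschitz constant of $S$ are at most $h^{-M_2}(1+A)$. It remains to bound $A$.

\emph{Step 3.} Put $r=h^{M_2+1}$. We may assume that $A\geq h^{-M_1-1}r^{-n}$. Let $\phi_1,\phi_2$ be real, $L^2$-normalized bump functions at scale $r$, centered at $x_1,x_2$. Then, in operator norm,
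\[
A^{-1}\phi_iR_\theta(z)\phi_j=\mathsf S_{ij}\,\phi_i\otimes\phi_j+\OO(h),\qquad \mathsf S_{ij}=S(x_i,x_j)/A.
\]
The matrix $\mathsf S$ is symmetric, with $|\mathsf S_{ij}|\leq1$ and $|\mathsf S_{12}|=1$. For $\mathsf J=\operatorname{diag}(1,\pm1)$ we have
\[
\tr(\mathsf J\mathsf S)^2=\mathsf S_{11}^2+\mathsf S_{22}^2\pm2\mathsf S_{12}^2 .
\]
For one choice of sign this has modulus at least $2$, and then $\operatorname{rad}(\mathsf J\mathsf S)\geq1$.

With this sign, let $W=\phi_1^2\pm\phi_2^2=\Phi^*\mathsf J\Phi$, where $\Phi u=(\phi_1u,\phi_2u)$. The nonzero spectrum of $A^{-1}WR_\theta(z)$ is that of $A^{-1}\mathsf J\Phi R_\theta(z)\Phi^*$. The latter operator is unitarily equivalent to $(\mathsf J\mathsf S\oplus0)+\OO(h)$. Isolated eigenvalues are stable, uniformly as $\mathsf S$ ranges over a compact set, so $\operatorname{rad}(WR_\theta(z))\geq A/2$. Since $\|W\|_{C^k}\leq Cr^{-n-k}$, \eqref{eq:radius} gives $A\leq Ch^{-1}r^{-n-k}$.
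\end{proof}

\subsection{Isolated trajectories}
Waves carried by different broken trajectories may interfere. We rule this out by perturbing the potential. Note that adding an element of $\DD$ to $V$ does not change $v_0$.

\begin{lemm}\label{lem:isolate}
Let $V$ have exact order. Let $E$ be non-trapping, with $L(E)>0$ and with the flow unique near $E$, and let $N\in\NN$. There are arbitrarily small $W\in\DD$ such that $V+W$ has compact support in $B$ and has a broken trajectory $\gamma:[0,T]\to T^*B_1$ with the following properties.
\begin{enumerate}
\item Its energy is as close to $E$ as we wish, it has at most $N$ reflections, and $T\geq NL(E)$.
\item Its ends are not over $Y$, and it meets $Y$ only at transversal points with $v_0(y,2\sigma)\neq0$.
\item No other broken trajectory on $[0,T]$ with at most $N$ reflections has the same initial and final points.
\end{enumerate}
\end{lemm}

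\begin{proof}
\emph{Step 1.} We work at energies near $E$. By uniqueness, the flow of $V$ is a locally uniform limit of smooth Hamiltonian flows, so it is continuous and preserves Liouville measure. A bicharacteristic that meets the glancing set $\{s=\sigma=0\}$ during a bounded time interval is within $C\varepsilon$ of it at one of $\OO(1/\varepsilon)$ fixed times. The $C\varepsilon$-neighborhood of the glancing set has measure $\OO(\varepsilon^2)$. Hence the union $Z_0$ of the bicharacteristics that meet it is a null set.

Let $Z_{j+1}$ be the union of the bicharacteristics through the reflections of the transversal points of $Z_j$. Using flow boxes at transversal points, we see inductively that each $Z_j$ is null. So for almost every initial point, no broken trajectory from it meets the glancing set.

By \eqref{eq:fekete} there is a broken trajectory of duration $T_N(E)\geq(N+1)L(E)$ with at most $N$ reflections. Its ends lie over $\partial B$, since otherwise it could be extended. Move its initial point slightly to a point $\rho_0\notin\bigcup Z_j$. By continuity of the flow we obtain a nearby broken trajectory $\gamma_0$ with the same number of reflections. It lies over $B_1$ and has duration $T>NL(E)$.

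Only finitely many broken trajectories $\gamma_0,\dots,\gamma_m$ on $[0,T]$ start at $\rho_0$ and have at most $N$ reflections, since each meets $Y$ finitely often. Change $T$ slightly so that none ends over $Y$. For $(\rho,W)$ in a neighborhood $\mathcal N$ of $(\rho_0,0)$ in $T^*X\times\DD$, each $\gamma_i$ continues to a broken trajectory of $V+W$ starting at $\rho$. By the compactness argument in Lemma~\ref{lem:L}, no others appear.

Each point where $\gamma_0$ meets $Y$ depends submersively on $\rho$, as a point of $\{s=0\}$. So (2) holds on an open dense subset of $\mathcal N$. The $W$ for which $V+W$ has compact support in $B$ are dense in $\DD$. It therefore suffices to arrange (3) on an open set.

If $n=1$, consider all broken trajectories from $\rho$ with at most $N$ reflections that leave $\overline B$ on the same side as $\gamma_0$. Exactly one of them leaves last: the one that reflects as often as possible, always at an outermost accessible point of $Y$. We take it as $\gamma$, with $T$ its exit time. From now on let $n\geq2$. We show that each closed set $\{\gamma_i(T)=\gamma_0(T)\}$, $i\neq0$, has empty interior in $\mathcal N$.

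\emph{Step 2.} Vary $\rho$, and replace $W$ by $W+\varepsilon\phi$ with $\phi\in C_c^\infty(B)$. The action $S=\int_{t_-}^{t_+}(\xi\cdot\dot x-p)\,dt$ of an arc of one of our trajectories has first variation
\begin{equation}\label{eq:variation}
dS=\bigl[\xi\cdot dx-p\,dt\bigr]_{t_-}^{t_+}-\Bigl(\int_{t_-}^{t_+}\phi(x(t))\,dt\Bigr)d\varepsilon .
\end{equation}
The boundary terms at reflections cancel, because $y$, $\eta$ and $p$ are conserved there.

We also use the following observation. For fixed $W$, as $\rho$ varies in an open subset of an energy surface, any subarc sweeps out a set with nonempty interior in $X$. Its \emph{occupation measure} $\phi\mapsto\int\phi(x(t))\,dt$ is carried by a curve. So this measure cannot be independent of $\rho$ near any point of the arc.

Let $q_1,q_2,\ldots\in T^*Y$ be the values of $(y,\eta)$ at the successive times $t_1,t_2,\dots$ when $\gamma_0$ meets $Y$, whether or not it reflects. Write $-q=(y,-\eta)$. We claim that on an open dense subset of $\mathcal N$,
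\begin{equation}\label{eq:distinct}
q_j\neq q_k\ \text{ for } j\neq k,\qquad q_j\neq-q_k\ \text{ for all } j,k.
\end{equation}
On a fixed energy surface, \eqref{eq:variation} gives $q_j^*\omega=q_k^*\omega$, where $\omega$ is the symplectic form of $T^*Y$. If $q_j=-q_k$ on an open set, then $q_j^*\omega=0$ there. This is impossible, as $q_j$ is a submersion and $\dim Y\geq1$.

Suppose instead that $q_j=q_k$ on an open set, with $j<k$. For the arc between these two points, $\tilde S=S+(t_k-t_j)p$ satisfies
\[
d\tilde S=(t_k-t_j)\,dp-\Bigl(\int_{t_j}^{t_k}\phi(x(t))\,dt\Bigr)d\varepsilon .
\]
Then $\tilde S$, and hence the integral, is locally a function of $(p,\varepsilon)$. So the occupation measure of the arc is locally constant on energy surfaces, contrary to the observation. This proves the claim.

\emph{Step 3.} Suppose that $\gamma_i(T)=\gamma_0(T)$ on an open set, where we may assume \eqref{eq:distinct}. Subtracting \eqref{eq:variation} for the two trajectories shows that the difference of their occupation measures in $B$ is locally independent of $\rho$.

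Let $q_j=(y_j,\eta_j)$ be the point where the two trajectories first part. Near $y_j$, the projection of $\gamma_0$ to $X$ consists of finitely many half-arcs issuing from $y_j$. By \eqref{eq:distinct}, only one has a direction with tangential part $\eta_j$, namely the one on which $\gamma_0$ leaves at time $t_j$. The trajectory $\gamma_i$ leaves with the same tangential momentum and the opposite normal momentum. Hence it passes over a point $x_*\in B$ that is not on the projection of $\gamma_0$. Near $x_*$ the occupation measure of $\gamma_i$ alone is then locally independent of $\rho$, again contrary to the observation.
\end{proof}

\subsection{Waves along an isolated trajectory}
Theorem~\ref{theo:GW} bounds reflected waves from above. We need their exact size, which is given by the next result. It is proved in Appendix~\ref{appendix}.

\begin{prop}\label{prop:reflect}
Restrict $h$ to a sequence along which $v_h\to v_0$. Let $\mu_+$ be a transversal characteristic point of $Q$ with $v_0(y,2\sigma)\neq0$, and let $\mu_-$ be its reflection. Suppose that $w$ is $h$-tempered in $H^1_{h,\loc}$ and $Qw=\OO(h^\infty)_{L^2_\loc}$ near their base point. Let $a_\pm$ be the order of $w$ on the bicharacteristic through $\mu_\pm$ just before $\mu_\pm$, and let $b$ be its order just after $\mu_+$. If $a_+\neq a_-+\alpha$, then
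\[
b=\min(a_+,\,a_-+\alpha).
\]
\end{prop}

We can now create a resonance by an arbitrarily small smooth perturbation.

\begin{prop}\label{prop:dense}
Let $V$ and $E$ be as in Lemma~\ref{lem:isolate}. Let $\nu>\alpha/L(E)$, let $J\Subset(0,\infty)$ be an open interval containing $E$, and let $h_1>0$. Every neighborhood of zero in $\DD$ contains a $W$ such that $P+W$ has a resonance in $\Omega(J,\nu)$ for some $h<h_1$.
\end{prop}

\begin{proof}
Suppose that this fails for the neighborhood $\{\|W\|_{C^k}<2\kappa\}$. Choose $\alpha/L(E)<\nu_2<\nu_0<\nu$ and a compact interval $I\subset J$ with $E$ in its interior. Let $M$ be given by Proposition~\ref{prop:stable}, and fix $N$ with
\[
N(\nu_2L(E)-\alpha)>M+1.
\]
Take $W$ and $\gamma$ from Lemma~\ref{lem:isolate}, with $\|W\|_{C^k}<\kappa$ and with the energy of $\gamma$ in the interior of $I$. Then
\begin{equation}\label{eq:T}
\nu_2T-M-1>\alpha N.
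\end{equation}
From now on we write $V$ for $V+W$ and $E$ for the energy of $\gamma$, and restrict $h$ to a sequence along which $v_h\to v_0$. Since $M$ does not depend on the potential, Proposition~\ref{prop:stable} gives, for small $h$,
\begin{equation}\label{eq:bound}
\|1_{B_1}R(z)1_{B_1}\|\leq h^{-M},\qquad z\in\Omega(I,\nu_0).
\end{equation}

\emph{Step 1: a rapidly decaying wave.} Extend $\gamma$ slightly backward. For small $c>0$, the Gaussian beam construction \cite{Ra} gives a family $e$ on $(-3c,3c)\times X$ with $Qe=\OO(h^\infty)$. It is bounded in $H^1_h$ and supported over a compact subset of $B_1\setminus Y$. It is microlocalized to the curve $[t,\gamma(t)]$, and has order zero at every point of that curve.

Let $\chi(t)$ vanish for $t\leq-2c$ and equal one for $t\geq-c$. Put
\[
f=[Q,\chi]e,\qquad \hat f(\tau)=\int e^{-it\tau/h}f(t)\,dt .
\]
Thus $f$ is supported in $-2c\leq t\leq-c$, and $\hat f$ is entire. For small $c'>0$ define
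\[
w(t)=\frac1{2\pi h}\int_\Gamma e^{it\tau/h}R\bigl(E+\tfrac14-\tau^2\bigr)\hat f(\tau)\,d\tau,\qquad \Gamma=[\tfrac12-c',\tfrac12+c']-ih .
\]
On $\Gamma$ the resolvent is the usual one, with norm $\OO(1/h)$, so $w$ is $h$-tempered in $H^1_{h,\loc}$. Since $f$ is microlocalized at $\tau=1/2$, we have $Qw=f+\OO(h^\infty)$. For the same reason $\hat f=\OO(h^\infty)$ when $\Re\tau=\frac12\pm c'$ and $\Im\tau=\OO(h\log(1/h))$. We may therefore shift $\Gamma$ vertically by such amounts, with negligible error, wherever the resolvent is polynomially bounded.

Shifting to $\Im\tau=-Ah\log(1/h)$, with $A$ arbitrary, shows that $w=\OO(h^\infty)$ locally in $\{t<-2c\}$. For $t>0$ we restrict $w$ to $B_1$ and shift to $\Im\tau=\nu_2h\log(1/h)$. If $c'$ is small, then $E+\frac14-\tau^2$ stays in $\Omega(I,\nu_0)$. By \eqref{eq:bound}, $\|w(t)\|_{L^2(B_1)}\leq Ch^{\nu_2t-M-1}$ locally uniformly in $t>0$. So \eqref{eq:T} gives
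\begin{equation}\label{eq:toosmall}
\ord_w[T,\gamma(T)]>\alpha N .
\end{equation}

\emph{Step 2: the order along $\gamma$.} On $(-3c,3c)\times X$ we have $Q(w-\chi e)=\OO(h^\infty)$, and $w-\chi e$ is negligible for $t<-2c$. By Lemma~\ref{lem:trace}, it has infinite order at every point $[0,\rho]$. Hence $\ord_w[0,\rho]$ is zero for $\rho=\gamma(0)$ and infinite for all other $\rho\in\{p=E\}$.

Now apply Lemma~\ref{lem:trace} to $w$ on $\{t>-c\}$, with $t_0=0$ and $r=\alpha(j+\frac12)$. For $t>0$ and any integer $j$, it gives the following.
\begin{itemize}
\item[$(*)$] If $\ord_w[t,\rho]\leq\alpha j$, then a broken trajectory with at most $j$ reflections leads from $\gamma(0)$ to $\rho$ in time $t$.
\end{itemize}

We claim that, away from $Y$, the order of $w$ at $[t,\gamma(t)]$ is $\alpha$ times the number of reflections of $\gamma$ before time $t$. The order is constant between encounters with $Y$. Consider an encounter preceded by $j$ reflections, and use the notation of Proposition~\ref{prop:reflect}, with $\mu_+$ the point from which $\gamma$ leaves.

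If $\gamma$ does not reflect there, then $a_+=\alpha j$ by induction. Suppose that $a_-\leq\alpha(j-1)$. By $(*)$, a trajectory with at most $j-1$ reflections arrives at $\mu_-$ at the same time. Reflecting it and then following $\gamma$ contradicts Lemma~\ref{lem:isolate}(3). Hence $a_-+\alpha>a_+$, and $b=\alpha j$.

If $\gamma$ does reflect there, then $a_-=\alpha j$. Suppose that $a_+\leq\alpha(j+1)$. By $(*)$, a trajectory with at most $j+1$ reflections arrives at $\mu_+$ and can continue along $\gamma$, which is again a contradiction. Hence $a_+>a_-+\alpha$, and $b=\alpha(j+1)$.

This proves the claim. It gives $\ord_w[T,\gamma(T)]\leq\alpha N$, contradicting \eqref{eq:toosmall}.
\end{proof}

\subsection{Generic potentials}

\begin{proof}[Proof of Theorem~\ref{theo:existence}]
Every element of $V_0+\DD$ has exact order. We check that such potentials are residual in $\VV$. Fix a free ultrafilter on the sequence $h=1/j$, and let $v_0$ be the limit of $v_h$ along it. This is also a subsequential limit, and it depends linearly and continuously on $V$. For a nonempty open set $U\subset Y\times(\RR\setminus0)$, the condition $v_0|_U=0$ defines a closed subspace of $\VV$. The subspace is proper, since $v_0=|\zeta|^{-1-\alpha}$ occurs, and so it is nowhere dense. It suffices to let $U$ run through a countable base.

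For an open interval $J\Subset(0,\infty)$ with rational ends, a rational $\nu>0$, and $j\geq2$, let
\[
\mathcal U(J,\nu,j)=\{V\in\mathcal A: P\text{ has a resonance in }\Omega(J,\nu)\text{ for some }h<1/j\}.
\]
This set is open, because isolated eigenvalues of $P_\theta$ are stable under small bounded perturbations. Its boundary is therefore nowhere dense. Let $\mathcal R$ consist of the potentials of exact order in $\mathcal A$ that lie on none of these countably many boundaries. Then $\mathcal R$ is residual.

Let $V\in\mathcal R$ and $E$ be as in the theorem. If $E\in J$ and $\nu>\alpha/L(E)$, then $V$ lies in the closure of $\mathcal U(J,\nu,j)$ by Proposition~\ref{prop:dense}. Since $V$ is not on its boundary, it lies in $\mathcal U(J,\nu,j)$. Letting $J$ shrink to $E$, $\nu$ decrease to $\alpha/L(E)$, and $j\to\infty$, we obtain $h_j\to0$ and resonances $z_j\to E$ with
\[
\limsup_{j\to\infty}\frac{-\Im z_j}{h_j\log(1/h_j)}\leq\frac{\alpha}{L(E)}.
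\]
The matching lower bound follows from Theorem~\ref{theo:gap} and the upper semicontinuity of $L$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:reflect}}\label{appendix}

We include $t$ among the tangential variables $y$, and write $\mu_\pm=(0,y_0,\pm\sigma_0,\eta_0)$ and $q=(y_0,\eta_0)$. We may assume $\sigma_0>0$ by reversing $s$; note that $|v_0|$ is even in $\zeta$, since $V$ is real. After conjugation by a smooth positive function,
\[
Q=(hD_s)^2-A(s),
\]
where $A(s)$ is a semiclassical differential operator in $y$ whose principal symbol is positive near $q$. We cut $w$ off in $y$. By elliptic regularity and Sobolev embedding, $w$ and $hD_sw$ are tempered in $L^\infty_sL^2_y$. Below, $\Op$ denotes quantization in $y$, for which we use the standard calculus \cite[Chapters 4 and 11]{Zw}.

\emph{Step 1: splitting the potential.} Following an idea of \cite{GW23}, we separate the high and low frequencies of $V$. Fix a small $\varepsilon>0$ and put
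\[
\delta=h^{1-\varepsilon},\qquad \ell=h^{1-2\varepsilon},\qquad \alpha'=\alpha-(1+\alpha)\varepsilon .
\]
We require $\varepsilon<1/4$, $2\alpha'>\alpha$ and $\alpha'+1-4\varepsilon>\alpha$. Let $\varphi\in C_c^\infty((-1,1))$ be real and even, with $\varphi=1$ near zero, and set
\[
V_\sharp=\varphi(s/\ell)\,(1-\varphi(\delta D_s))(\chi_YV),\qquad V_\flat=V-V_\sharp .
\]
Integration by parts in $\zeta$ shows that $(1-\varphi(\delta D_s))(\chi_YV)$ and its $y$-derivatives are $\OO(\delta^\alpha\langle s/\delta\rangle^{-\infty})$. It also shows that the factor $\varphi(s/\ell)$ changes this function only by $\OO(h^\infty)_{C^\infty}$. Hence, for $\zeta$ in compact subsets of $\RR\setminus0$,
\begin{equation}\label{eq:sharp}
\begin{gathered}
\frac1h\int\sup_y|\partial_y^\beta V_\sharp|\,ds=\OO(h^{\alpha'}),\\
\frac1h\int e^{-is\zeta/h}V_\sharp\,ds=h^\alpha v_h(y,\zeta)+\OO(h^\infty).
\end{gathered}
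\end{equation}

Let $\mathcal S$ be the class of symbols with
\[
|\partial_s^k\partial_{y,\eta}^\beta a|\leq C_{k\beta}(|s|+\delta)^{-k}.
\]
Then $h\partial_s\mathcal S\subset h^\varepsilon\mathcal S$. Both $V_\flat$ and $\partial_sV_\flat$ belong to $\mathcal S$ near $s=0$. Indeed, $\zeta\varphi(\delta\zeta)v$ is bounded in $S^{-\alpha}$, symbols of that order are integrable, and $\delta|\zeta|\leq1$ on the support.

\emph{Step 2: factorization.} Let $A_\flat=A+V_\sharp$. Modify its symbol away from $q$ so that it lies in $\lambda^2+h\mathcal S$, where $\lambda\geq c>0$ and $\lambda,\partial_s\lambda\in\mathcal S$. There are operators $\Lambda_\pm\in\Op(\pm\lambda+h\mathcal S)$ such that
\[
\Lambda_\pm^2-[hD_s,\Lambda_\pm]=A_\flat+\OO(h^\infty).
\]
To construct them, start with $\Op(\pm\lambda)$, which leaves an error in $h\mathcal S$. An error in $h^m\mathcal S$ with $m\geq1$ is reduced to $h^{m+\varepsilon}\mathcal S$ by a correction equal to the error divided by $\mp2\lambda$. Then sum asymptotically.

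Put $w_\pm=(hD_s+\Lambda_\pm)w$. Modulo terms that are $\OO(h^\infty)$ microlocally near $q$, for small $s$,
\begin{equation}\label{eq:system}
(hD_s-\Lambda_\pm)w_\pm=-V_\sharp w,\qquad w=(\Lambda_+-\Lambda_-)^{-1}(w_+-w_-).
\end{equation}
Let $U_\pm(s,s')$ be the evolution operators of $hD_s-\Lambda_\pm$. They are uniformly bounded on $L^2_y$. Egorov's theorem applies to them uniformly, as it uses only derivatives in $(y,\eta)$. As $h\to0$, the associated flows converge to the bicharacteristic flows of $Q$ with $\pm\sigma>0$, parametrized by $s$.

Fix a small $s_1>0$ and set
\[
f_\pm=U_\pm(0,\mp s_1)w_\pm(\mp s_1),\qquad f=U_+(0,s_1)w_+(s_1).
\]
Away from $s=0$, the symbols are ordinary ones and $V_\sharp=0$. There $w_\pm$ solves a smooth first order evolution equation, so the order of $w_\pm(s)$ at $(y,\eta)$ is the order of $w_\pm$ at $(s,y,\pm\lambda,\eta)$. At this point $hD_s+\Lambda_\pm$ is elliptic. Consequently $f_+$, $f_-$ and $f$ have orders $a_+$, $a_-$ and $b$ at $q$.

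\emph{Step 3: Duhamel's formula.} For families depending on $s$, measure the order at $q$ in the norm $\sup_{|s|\leq\ell}\|\cdot\|_{L^2_y}$. Since $\ell\to0$, the operators $U_\pm(s,s')$ with $|s|,|s'|\leq\ell$ do not lower this order. Let $m>-\infty$ be the order of $w$. By \eqref{eq:sharp} and \eqref{eq:system},
\[
w_\pm(s)=U_\pm(s,0)f_\pm+(\text{terms of order}\geq m+\alpha').
\]
Thus $m\geq\min(a_+,a_-,m+\alpha')$, that is, $m\geq\min(a_+,a_-)$. Insert these expressions into
\[
f=f_+-\frac ih\int U_+(0,s)V_\sharp(s)w(s)\,ds,
\]
which holds modulo terms of infinite order. The result is
\begin{equation}\label{eq:transfer}
f=f_++Kf_-+\bigl(\text{terms of order}\geq\min(a_++\alpha',\,a_-+2\alpha')\bigr),
\end{equation}
where
\[
K=\frac ih\int U_+(0,s)V_\sharp(s)(\Lambda_+-\Lambda_-)^{-1}U_-(s,0)\,ds .
\]

\emph{Step 4: the reflection operator.} Let $\lambda_0=\lambda|_{s=0}$. For $|s|\leq\ell$, each derivative of $e^{\pm is\lambda_0/h}$ in $(y,\eta)$ costs at most $h^{-2\varepsilon}$, and $\lambda-\lambda_0=\OO(\ell)$. Therefore
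\[
(hD_s-\Lambda_\pm)\Op(e^{\pm is\lambda_0/h})=\OO(\ell)_{L^2\to L^2}.
\]
As $\ell^2/h=h^{1-4\varepsilon}$, Duhamel's formula and the composition formula show that both $U_+(0,s)$ and $U_-(s,0)$ equal $\Op(e^{-is\lambda_0/h})+\OO(h^{1-4\varepsilon})$. Composing once more and using \eqref{eq:sharp}, we find
\[
K=h^\alpha\Op\Bigl(\frac{i\,v_h(y,2\lambda_0)}{2\lambda_0}\Bigr)+\OO(h^{\alpha'+1-4\varepsilon})_{L^2\to L^2}.
\]
Neither $K$ nor the leading term moves wavefront sets. So the remainder raises the order at $q$ by at least $\alpha'+1-4\varepsilon>\alpha$. The symbol in the leading term is elliptic at $q$, because $\lambda_0(q)\to\sigma_0$ and $v_0(y_0,2\sigma_0)\neq0$. Hence $Kf_-$ has order exactly $a_-+\alpha$.

If $a_+\neq a_-+\alpha$, then $f_++Kf_-$ has the finite order $\min(a_+,a_-+\alpha)$, and the last term in \eqref{eq:transfer} has strictly larger order. This proves the proposition. \qed

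\begin{thebibliography}{99}

\bibitem{BFRZ} J.-F. Bony, S. Fujii\'e, T. Ramond, and M. Zerzeri, \emph{Propagation des singularit\'es et r\'esonances}, arXiv:1704.03798.

\bibitem{Ch} T. J. Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. \textbf{259} (2005).

\bibitem{CC} T. J. Christiansen and T. Cunningham, \emph{Singularities and asymptotic distribution of resonances for Schr\"odinger operators in one dimension}, arXiv:2311.00804.

\bibitem{Cu} T. Cunningham, \emph{Distribution of zeros of holomorphic functions and resonances in logarithmic regions for Schr\"odinger operators on Euclidean space}, arXiv:2608.23306.

\bibitem{DL} L. Demanet and O. Lafitte, \emph{The reflection coefficient of a fractional reflector}, arXiv:2305.04071.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

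\bibitem{Ga} J. Galkowski, \emph{The quantum Sabine law for resonances in transmission problems}, arXiv:1511.05091.

\bibitem{GaW} J. Galkowski and J. Wunsch, \emph{Propagation for Schr\"odinger operators with potentials singular along a hypersurface}, arXiv:2302.08154.

\bibitem{GW21} O. Gannot and J. Wunsch, \emph{Resonance-free regions for diffractive trapping by conormal potentials}, Amer. J. Math. \textbf{143} (2021); arXiv:1809.03012.

\bibitem{GW23} O. Gannot and J. Wunsch, \emph{Semiclassical diffraction by conormal potential singularities}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023); arXiv:1806.01813.

\bibitem{HW} L. Hillairet and J. Wunsch, \emph{On resonances generated by conic diffraction}, arXiv:1706.07869.

\bibitem{Ma} A. Martinez, \emph{Resonance free domains for non globally analytic potentials}, Ann. Henri Poincar\'e \textbf{3} (2002), 739--756.

\bibitem{Ra} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in Studies in partial differential equations, MAA Stud. Math. 23, 1982.

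\bibitem{Sj} J. Sj\"ostrand, \emph{Weyl law for semi-classical resonances with randomly perturbed potentials}, M\'em. Soc. Math. Fr. \textbf{136} (2014).

\bibitem{Ve} E. Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 427--429.

\bibitem{WYZ} J. Wunsch, M. Yang, and Y. Zou, \emph{A Gutzwiller trace formula for singular potentials}, arXiv:2509.05220.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
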